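\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\e}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The least root of a polynomial congruence]{The least root of a polynomial congruence\\ and a problem of Erd\H{o}s and Hall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t_f(n)$ be the least positive root of a polynomial $f$ modulo $n$, and write $t_k(n)$ when $f=X(X+1)\cdots(X+k-1)$. In 1978 Erd\H{o}s and Hall asked about the average size of $t_k(n)$. We prove that

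a) $\sum_{n\leq x}t_k(n)\sim C_kx^2(\log x)^{1/k-1}$ for every $k\geq2$, with an explicit $C_k>0$; this settles their problem and disproves the exponent which they suggested for $k=2$;

\smallskip

b) if $\deg f\geq2$ and $f$ has no multiple roots and no positive integer roots, then for almost all $n$ modulo which $f$ has a root, both $t_f(n)$ and the largest gap between the roots equal the mean gap up to a power of $\log\log n$. This gives the optimal exponent in a theorem of Cri\c{s}an and Pollack.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\Z[X]$ be a polynomial of degree $D\geq2$ with no multiple roots and no positive integer roots. We write $R_n$ for the set of roots of $f$ in $\Z/n\Z$, put $\rho(n)=|R_n|$, and let $\Q$ be the set of $n$ with $\rho(n)>0$. For $n\in\Q$ we define
$$
t_f(n)=\min\{m\geq1:\ n\mid f(m)\},
$$
and we let $G_f(n)$ be the largest difference between consecutive integers $m$ with $n\mid f(m)$. Then $t_f(n)\leq G_f(n)\leq n$ and $G_f(n)\geq n/\rho(n)$. If the roots were numerous and placed at random, we would have
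\begin{equation}\label{1.1}
\P\left(t_f(n)>\lambda\frac{n}{\rho(n)}\right)\approx e^{-\lambda},
\end{equation}
and the expected value of $t_f(n)$ would be close to $n/\rho(n)$.

Erd\H{o}s and Hall \cite{EH1} considered the polynomials
$$
f_k(X)=X(X+1)\cdots(X+k-1),\qquad k\geq2,
$$
for which we write $t_k$ and $\rho_k$ in place of $t_f$ and $\rho$. Note that $\rho_k(p^v)=k$ for all primes $p\geq k$ and all $v\geq1$. They proved that $\sum_{n\leq x}t_2(n)\ll x^2\log\log\log x/\log\log x$, and conjectured that
\begin{equation}\label{1.2}
\sum_{n\leq x}t_2(n)\ll\frac{x^2}{(\log x)^{\alpha}}
\end{equation}
for some $\alpha>0$, suggesting that any $\alpha<\log2$ should do. They also asked whether
\begin{equation}\label{1.3}
\sum_{n\leq x}t_{k+1}(n)=o\Big(\sum_{n\leq x}t_k(n)\Big).
\end{equation}
These questions form Problem 394 in Bloom's list \cite{Bl}.\footnote{We understand that computer-assisted proofs of \eqref{1.3}, and of \eqref{1.2} with a very small $\alpha$, were announced online in 2026. We have not seen the details, and we claim no priority for these two qualitative statements.}

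For general $f$ the basic result is Hooley's theorem \cite{Hoo} that the roots of an irreducible polynomial are equidistributed as the modulus varies. Using his method, Cri\c{s}an and Pollack \cite{CP} showed that
\begin{equation}\label{1.4}
t_f(n)\leq\frac{n}{(\log n)^{c}}
\end{equation}
for some $c=c(f)>0$ and almost all $n\in\Q$, that is, for all but $o(|\Q\cap[1,x]|)$ elements of $\Q\cap[1,x]$. Kowalski and Soundararajan \cite{KS} bounded the mean discrepancy of general sets defined by the Chinese remainder theorem, and their result implies a bound of the same shape for $G_f(n)$. These arguments work at scales much larger than the mean gap. At the scale of the mean gap, Poisson statistics are known for the squares modulo $n$ (Kurlberg and Rudnick \cite{KR}) and for other sets whose local components are large (Granville and Kurlberg \cite{GK}). The source of randomness there is cancellation modulo each prime. It is not available for $R_n$, whose local components have bounded size.

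Our first theorem confirms the prediction \eqref{1.1} for $f_k$, both in distribution and in the mean.

\begin{theorem}\label{th1}
Fix $k\geq2$. As $x\to\infty$,
$$
\sum_{n\leq x}t_k(n)\sim\frac{C_kx^2}{(\log x)^{1-1/k}},\qquad
C_k=\frac1{2\Gamma(1/k)}\prod_p\Big(1-\frac1p\Big)^{1/k}\sum_{v\geq0}\frac1{p^v\rho_k(p^v)}.
$$
Moreover, for each $\lambda>0$ the set of $n$ with $t_k(n)>\lambda n/\rho_k(n)$ has density $e^{-\lambda}$.
\end{theorem}

For example, $C_2=\frac1{2\sqrt\pi}\prod_p(1-\frac1p)^{1/2}(1+\frac1{2(p-1)})$. The questions of Erd\H{o}s and Hall are answered as follows.

\begin{cor}\label{cor1}
The bound \eqref{1.2} holds if and only if $\alpha\leq1/2$. The relation \eqref{1.3} holds for all $k\geq2$, and the ratio of the two sums has order $(\log x)^{-1/(k(k+1))}$.
\end{cor}

The exponent $\log2$ is correct for a typical $n$. It fails for the mean, which is dominated by integers having only about $\frac12\log\log x$ prime factors.

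Our second theorem applies to every $f$.

\begin{theorem}\label{th2}
There is $C=C(f)$ such that for almost all $n\in\Q$
$$
\frac{n}{\rho(n)}(\log\log n)^{-C}\leq t_f(n)\leq G_f(n)\leq\frac{n}{\rho(n)}(\log\log n)^{C}.
$$
\end{theorem}

The lower bound here is elementary, and the main point is the upper bound. Let $\kappa_j$ be the proportion of elements of the Galois group of $f$ which fix exactly $j$ of its complex roots, and put $c_f=\sum_{j\geq1}\kappa_j\log j$. We obtain the optimal exponent in \eqref{1.4}.

\begin{cor}\label{cor2}
For almost all $n\in\Q$, both $t_f(n)$ and $G_f(n)$ equal $n(\log n)^{-c_f+o(1)}$.
\end{cor}

For $f=X^2+1$ we have $c_f=\frac12\log2=0.346\ldots$, while \cite[Theorem 1.1]{KS} gives the upper bound with any exponent below $1/12$.

We now describe the method. The fractions $m/n$ with $m\in R_n$ are sums of local terms, one for each prime power in $n$. We fix all but two prime factors $p,q$ of $n$. In the exponential sums which we need, the local terms at $p$ and $q$ can be removed, and what remains is a bilinear sum of $e(b\overline{pq}/M)$. Karatsuba's method \cite{Kar}, in the form due to Bourgain and Garaev \cite{BG}, saves more than any power of $\log x$ in such a sum, provided that the sizes of $p$ and $q$ satisfy a mild Diophantine condition. This allows us to treat the roots as subset sums of random points. For such sums we use the moment method, as Erd\H{o}s and Hall did in \cite{EH2}, and a covering argument of Erd\H{o}s and R\'enyi \cite{ER}. To find the mean of $t_k(n)$ we treat small values by the Bonferroni inequalities and large values by a fourth moment. This division is familiar from work on gaps between reduced residues \cite{MV} and between quadratic residues \cite{Gab}.

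Some questions remain open. For general $f$ we obtain neither a limit law nor an asymptotic formula for the mean of $t_f(n)$, and we do not know the best value of $C$ in Theorem \ref{th2}.

Section \ref{S2} describes the moduli with which we work, and Section \ref{S3} contains the bilinear estimate. Small and large values of $t_k(n)$ are treated in Sections \ref{S4} and \ref{S5}, and Theorem \ref{th1} is deduced in Section \ref{S6}. In Section \ref{S7} we prove Theorem \ref{th2} and Corollary \ref{cor2}.

\section{Regular moduli}\label{S2}

We write $\T=\R/\Z$ and $e(y)=e^{2\pi iy}$, and $\|y\|$ is the distance from $y$ to $\Z$. In a fraction $\overline a/M$ the bar denotes the inverse modulo $M$. Throughout, $x$ is large and
$$
L=\log x,\quad T=\log\log x,\quad Y=e^{T^3},\quad z_0=\lfloor e^{L^{0.99}}\rfloor,\quad z=\lfloor e^{L/T^3}\rfloor .
$$
Note that $Y$ exceeds every fixed power of $L$. Implied constants may depend on $f$ and on parameters which are declared to be fixed. By a theorem of Nagell and Ore (see \cite{St}), there is $K=K(f)$ with $\rho(p^v)\leq K$ for all prime powers.

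Let $W$ be one of the following multiplicative functions: the constant $1$, the function $1/\rho_k$ (when $f=f_k$), or the indicator of $\Q$. Put $\kappa=1$, $\kappa=1/k$, or $\kappa=\sum_{j\geq1}\kappa_j$, respectively. In each case $\kappa\geq1/D$, because $\sum_jj\kappa_j\geq1$ by Burnside's lemma. The theorems of Mertens and Chebotarev give $\sum_{p\leq y}W(p)/p=\kappa\log\log y+O(1)$, and Wirsing's theorem \cite{Wir} gives
\begin{equation}\label{2.1}
\sum_{n\leq x}W(n)\sim\frac{xL^{\kappa-1}}{\Gamma(\kappa)}\prod_p\Big(1-\frac1p\Big)^{\kappa}\sum_{v\geq0}\frac{W(p^v)}{p^v}.
\end{equation}

We call the primes in $(z_0,z]$ \emph{special}. We split $(z_0,z]$ into intervals $(P',P]$ with integer endpoints and $1+1/L\leq P/P'\leq1+3/L$, called \emph{cells}. By the prime number theorem, such a cell contains $\asymp P/(L\log P)\gg P/L^2$ primes. For a special prime $p$, let $p^*$ be the right endpoint of its cell.

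Let $n_0$ be the part of $n$ composed of primes $\leq Y$, and let $n_1$ be the part composed of primes in $(Y,z]$. Put $\eta=1/(1000D)$. An integer $n\leq x$ is \emph{regular} if

\begin{itemize}
\item[(i)] $n>xL^{-10}$ and $\omega(n)\leq10T$;
\item[(ii)] $n_0\leq e^{T^5}$ and $\omega(n_0)\leq T(\log T)^{-1/2}$;
\item[(iii)] $n/n_0$ is square-free and $n_1\leq x^{1/4}$;
\item[(iv)] $n$ has at least $\eta T$ special prime divisors;
\item[(v)] any two distinct special primes $p,q$ dividing $n$ satisfy
$$
|j\log p^*-j'\log q^*|>L^{1/2}\quad\text{for all integers }1\leq j,j'\leq L^{0.01}.
$$
\end{itemize}

Let $\B$ be the set of square-free $d\leq x^{1/4}$ with $\omega(d)\leq10T$ which are composed of primes in $(Y,z]$ and violate (iv) or (v). If an irregular $n\leq x$ satisfies (i)--(iii), then $n=dm$, where $d=n_1\in\B$ and $m$ has no prime factor in $(Y,z]$. For $d\in\B$ and $(u,d)=1$, the upper bound sieve \cite[Theorem 2.2]{HR} gives
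\begin{equation}\label{2.2}
\#\{m\leq x/d:\ m\equiv u\ (\mathrm{mod}\ d),\ p\nmid m\text{ for }Y<p\leq z\}\ll\frac{xT^6}{d\varphi(d)L},
\end{equation}
since $\log Y/\log z\sim T^6/L$.

\begin{lem}\label{lem2.1}
The number of $n\leq x$ violating one of {\rm(i)--(iii)} is $O(xL^{-10})$. Also,
\begin{equation}\label{2.3}
\sum_{d\in\B}\frac{W(d)}d\ll L^{\kappa-\kappa/250}
\qquad\text{and}\qquad
\sum_{\substack{n\leq x\\ n\ \mathrm{irregular}}}W(n)=o(xL^{\kappa-1}).
\end{equation}
\end{lem}

\begin{proof}
If a set of primes has reciprocal sum $E$, then at most $xE^j/j!\leq x(eE/j)^j$ integers $n\leq x$ are divisible by $j$ of these primes. This deals with the conditions on $\omega(n)$ and $\omega(n_0)$, where $E=T+O(1)$ and $E=3\log T+O(1)$, respectively. For $2\leq y\leq U\leq x$, the number of $n\leq x$ whose $y$-smooth part exceeds $U$ is $O(x\exp(-c\log U/\log y))$ with an absolute $c>0$; see \cite[Theorem 07]{HT}. This deals with the sizes of $n_0$ and $n_1$. Only $O(x/Y)$ integers $n\leq x$ are divisible by the square of a prime exceeding $Y$. The first claim follows.

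The integers $d$ violating (iv) contribute to the first sum in \eqref{2.3} at most
$$
2^{\eta T}\prod_{Y<p\leq z_0}\Big(1+\frac{W(p)}p\Big)\prod_{z_0<p\leq z}\Big(1+\frac{W(p)}{2p}\Big)\ll L^{\eta\log2+0.995\kappa}\leq L^{0.996\kappa}.
$$
If $p,q$ violate (v) for given $j,j'$, then for fixed $p$ the number $\log q$ lies in an interval of length $O(L^{1/2})$, and $\log q\geq L^{0.99}$. By Mertens' theorem the sum of $1/q$ over these $q$ is $O(L^{-0.49})$. So the integers violating (v) contribute $O(L^{\kappa}TL^{0.02-0.49})$. This proves the first bound in \eqref{2.3}. The second follows from it, from \eqref{2.2} summed over $u$, and from $W(dm)\leq W(d)$.
\end{proof}

The \emph{class} of a regular integer $n$ is the set of integers obtained by replacing each special prime divisor of $n$ with an arbitrary prime from the same cell. By (v), these divisors lie in different cells. Two classes are equal or disjoint. Any two members of a class differ by a factor $1+O(T/L)$, and all members satisfy (ii), (iv) and (v).

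\section{A bilinear sum with inverses}\label{S3}

We use the following estimate of Bourgain and Garaev.

\begin{lem}\label{lem3.1}
Let $M$ be large, $(b,M)=1$, $N_1,N_2\leq M$, and let $r_1,r_2$ be positive integers. If $|\alpha_a|,|\beta_{a'}|\leq1$, and these coefficients are supported on integers coprime to $M$, then
$$
\Big|\sum_{a\leq N_1}\sum_{a'\leq N_2}\alpha_a\beta_{a'}e\Big(\frac{b\overline{aa'}}M\Big)\Big|
\leq EN_1N_2\prod_{i=1}^2\Big(\frac{N_i^{r_i-1}}{M^{1/2}}+\frac{M^{1/2}}{N_i^{r_i}}\Big)^{1/(2r_1r_2)},
$$
where $E=(2r_1)^{45r_1^2/r_2}(2r_2)^{45r_2^2/r_1}(\log M)^{2(r_1/r_2+r_2/r_1)}$.
\end{lem}

\begin{proof}
This is \cite[Theorem 3]{BG}.
\end{proof}

The bound is trivial when both $N_i$ are close to numbers of the form $M^{1/(2j)}$. Condition (v) excludes this for all $M$ at once.

\begin{lem}\label{lem3.2}
Let $P,Q$ be right endpoints of cells, with $|j\log P-j'\log Q|>L^{1/2}$ for all integers $1\leq j,j'\leq L^{0.01}$. Let $Y<M\leq2x$, $1\leq g\leq e^{T^5}$ and $(bg,M)=1$. If $|\alpha_p|,|\beta_q|\leq1$, and these coefficients are supported on primes $p\leq P$, $q\leq Q$ not dividing $M$, then
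$$
\sum_{v,v'\ (\mathrm{mod}\ g)}\Big|\sum_{p\equiv v\ (\mathrm{mod}\ g)}\ \sum_{q\equiv v'\ (\mathrm{mod}\ g)}\alpha_p\beta_qe\Big(\frac{b\overline{pq}}M\Big)\Big|\ll PQY^{-1/2}.
$$
\end{lem}

\begin{proof}
Fix $v,v'$ and denote the inner double sum by $\Sigma$. Suppose first that $M\leq z_0^{1/2}$. Each residue class modulo $M$ contains at most $2P/(gM)$ of the $p$ and at most $2Q/(gM)$ of the $q$. The matrix $(e(baa'/M))_{a,a'\ (\mathrm{mod}\ M)}$ has norm $M^{1/2}$. Hence $|\Sigma|\leq4PQg^{-2}M^{-1/2}$, which suffices.

Now let $M>z_0^{1/2}$. Put $N_1=\min(P,M)$ and $N_2=\min(Q,M)$. If $P>M$, we collect the $p$ into residue classes modulo $M$, obtaining coefficients bounded by $2P/M$; we do the same for $Q$. Put
$$
u_i=\frac{\log M}{2\log N_i},\qquad r_i=\lceil u_i\rceil .
$$
Then $u_i\geq1/2$ and $r_i\leq L^{0.01}$. The $i$th bracket in Lemma \ref{lem3.1} is at most $2N_i^{-\|u_i\|}$. We claim that
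$$
\|u_1\|\log N_1+\|u_2\|\log N_2>L^{1/2}.
$$
This is clear if some $N_i$ equals $M$, since then $u_i=1/2$. Otherwise, choose integers $1\leq j_i\leq L^{0.01}$ with $|u_i-j_i|=\|u_i\|$. As $u_1\log P=u_2\log Q$, the left-hand side is at least $|j_1\log P-j_2\log Q|$, and the claim follows. Lemma \ref{lem3.1} now gives
$$
|\Sigma|\ll PQ\exp\big(O(L^{0.02}T)-L^{0.48}/2\big).
$$
It remains to sum over the $g^2\leq e^{2T^5}$ pairs $v,v'$.
\end{proof}

We will also use the Erd\H{o}s--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT} in the following form. If $\xi$ is a random point of $\T^s$ and $H\geq1$, then for all arcs $I_1,\ldots,I_s$
\begin{equation}\label{3.1}
\Big|\P(\xi\in I_1\times\cdots\times I_s)-\prod_{\nu}|I_\nu|\Big|\ll_s\frac1H+\sum_{0<\|\mathbf h\|_\infty\leq H}|\E\,e(\mathbf h\cdot\xi)|.
\end{equation}

\section{Small values of $t_k(n)$}\label{S4}

In Sections \ref{S4}--\ref{S6} we take $f=f_k$. We fix a class and choose $n$ uniformly at random from it. Thus the special prime divisors of $n$ are independent, and each is uniform among the primes of its cell. All estimates are uniform in the class. Write
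$$
n=n_0\ell_1\cdots\ell_w,\qquad Y<\ell_1<\cdots<\ell_w .
$$
The numbers $n_0$, $w$ and $\rho:=\rho(n)=\rho(n_0)k^w$ are constant on the class, as is the set of $j$ for which $\ell_j$ is special. By (i), (ii) and (iv),
\begin{equation}\label{4.1}
\eta T\leq w\leq10T,\qquad\rho(n_0)=L^{o(1)},\qquad\rho\leq L^{C_0}
\end{equation}
for some $C_0=C_0(k)$. We define points of $\T$ by
$$
\theta_0=\frac{\overline{n/n_0}}{n_0},\qquad\theta_j=\frac{\overline{n/\ell_j}}{\ell_j}\quad(1\leq j\leq w).
$$
By the Chinese remainder theorem,
\begin{equation}\label{4.2}
\theta_0+\theta_1+\cdots+\theta_w=1/n\quad\text{in }\T.
\end{equation}
A root $m$ modulo $n$ is specified by $a\in R_{n_0}$ and a vector $\bi\in\{0,\ldots,k-1\}^w$, through the congruences $m\equiv a\pmod{n_0}$ and $m\equiv-i_j\pmod{\ell_j}$. Multiplying \eqref{4.2} by $m$, we get
\begin{equation}\label{4.3}
m/n=a\theta_0-\xi(\bi),\qquad\text{where }\ \xi(\bi)=\sum_{j=1}^wi_j\theta_j .
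\end{equation}

Let $\mathbf1=(1,\ldots,1)$. The symmetry $m\mapsto1-k-m$ of the roots replaces $\bi$ by $(k-1)\mathbf1-\bi$. It splits the nonconstant vectors into pairs, and we let $\I$ contain one vector from each pair. Thus $|\I|=(k^w-k)/2$. The \emph{rank} of $\bi_1,\ldots,\bi_r\in\I$ is the dimension of their span in $\R^w/\R\mathbf1$, and we call them \emph{independent} if the rank is $r$. Every nonempty tuple has rank at least $1$.

\begin{lem}\label{lem4.1}
Fix $1\leq s<r$. The number of $r$-tuples of distinct elements of $\I$ having rank $s$ is $O(k^{sw}L^{-c})$ for some $c=c(k,r)>0$.
\end{lem}

\begin{proof}
After reordering, we may assume that $\bi_1,\ldots,\bi_s$ are independent. Every other vector of the tuple is obtained from these by applying an affine function $\R^s\to\R$ coordinatewise. By Cramer's rule there are only $O(1)$ possibilities for these functions. Fix them, and let $\Lambda(y)=b_0+\sum_\nu b_\nu y_\nu$ be the one which gives $\bi_{s+1}$.

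Suppose that $\Lambda$ maps $\{0,\ldots,k-1\}^s$ into $\{0,\ldots,k-1\}$. Then the $b_\nu$ are integers and $\sum_{\nu\geq1}|b_\nu|\leq1$. So $\Lambda$ is constant, or equals $y_\nu$ or $k-1-y_\nu$ for some $\nu$. All three cases contradict the definition of $\I$ or the distinctness of the vectors. Hence some element of $\{0,\ldots,k-1\}^s$ cannot occur as a column of the matrix with rows $\bi_1,\ldots,\bi_s$. This leaves at most $(k^s-1)^w$ matrices, and the lemma follows from $w\geq\eta T$.
\end{proof}

The next lemma is the main arithmetic step.

\begin{lem}\label{lem4.2}
Fix $r,A\geq1$. There is a set of values of $\theta_0$, which we call admissible, of probability $1-O(Y^{-1/8})$ and with the following property. For every admissible value, all $s\leq r$, all independent $\bi_1,\ldots,\bi_s\in\I$ and all arcs $I_1,\ldots,I_s$,
$$
\P\big(\xi(\bi_\nu)\in I_\nu\text{ for all }\nu\ \big|\ \theta_0\big)=\prod_\nu|I_\nu|+O(L^{-A}).
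$$
\end{lem}

\begin{proof}
Let $\mathbf h\in\Z^s$ with $0<\|\mathbf h\|_\infty\leq L^A$, and put $(a_1,\ldots,a_w)=\sum_\nu h_\nu\bi_\nu$. This vector is nonconstant by independence, and its coordinates take at most $k^r$ values. Since $\eta T>k^r$, there are two special primes $p=\ell_{j_1}$ and $q=\ell_{j_2}$ with $a_{j_1}=a_{j_2}$. Denote this common value by $a$. By \eqref{4.2},
$$
\sum_\nu h_\nu\xi(\bi_\nu)=\frac an-a\theta_0+\sum_{j=1}^w(a_j-a)\theta_j
=\frac an-a\theta_0+\frac{b\overline{pq}}M,\qquad M=\prod_{j:\,a_j\neq a}\ell_j .
$$
Here $b$ and $M$ are determined by $n/(pq)$. We have $Y<M\leq2x$, and $(b,M)=1$ because $|a_j-a|<Y$. Also $a/n=O(x^{-1/2})$.

Condition on $n/(pq)$ and on the residues of $p$ and $q$ modulo $n_0$. These data determine $\theta_0$. The two cells contain $\gg p^*q^*/L^4$ pairs of primes. So Lemma \ref{lem3.2}, with $g=n_0$, and the triangle inequality give
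$$
\E\,\Big|\E\Big(e\Big(\sum_\nu h_\nu\xi(\bi_\nu)\Big)\ \Big|\ \theta_0\Big)\Big|\ll L^4Y^{-1/2}.
$$
There are $L^{O(1)}$ choices of $s$, the $\bi_\nu$ and $\mathbf h$. By Markov's inequality, the sum of the absolute values of all these conditional expectations is at most $Y^{-1/8}$, except with probability $O(Y^{-1/8})$. Now apply \eqref{3.1} with $H=L^A$.
\end{proof}

For $0<\gamma\leq1$ we define
$$
J=\{y\in\T:\ \|y-a\theta_0\|\leq\gamma\text{ for some }a\in R_{n_0}\},
$$
$$
N=\#\{\bi\in\I:\ \xi(\bi)\in J\},\qquad\mu=|J|\,|\I| .
$$
The set $J$ depends only on $\gamma$ and $\theta_0$. We say that there is a \emph{collision} if $\|(a-a')\theta_0\|\leq2\gamma$ for some distinct $a,a'\in R_{n_0}$.

\begin{lem}\label{lem4.3}
If $N>0$, then $t_k(n)\leq\gamma n$. If $t_k(n)\leq\gamma n-k$, then either $N>0$ or there is a collision. The probability of a collision is $O(\gamma T\rho(n_0)^2)$.
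\end{lem}

\begin{proof}
If $N>0$, then by \eqref{4.3} there is a root $m$ with $|m|\leq\gamma n$ whose vector is nonconstant. In particular, $m\notin\{1-k,\ldots,0\}$. So one of the roots $m$ and $1-k-m$ lies in $[1,\gamma n]$.

Now let $m=t_k(n)\leq\gamma n-k$. If the vector of $m$ is nonconstant, then either $m$ or $1-k-m$ has its vector in $\I$. Both are at most $\gamma n$ in absolute value, so $N>0$. If the vector is $i\mathbf1$, then $n/n_0$ divides $m+i$, and so $(m+i)/n=(m+i)\theta_0$ in $\T$. Since $0<m+i<\gamma n$, the elements $m$ and $-i$ of $R_{n_0}$ give a collision.

Finally, fix distinct $a,a'\in R_{n_0}$, and condition on $n/p$ for one special prime $p\mid n$. The fraction $(a-a')\theta_0$ has exact denominator $g=n_0/(a-a',n_0)>1$, and its value determines $p$ modulo $g$. By the Brun--Titchmarsh inequality, each value has probability $O(1/\varphi(g))$. At most $4\gamma g$ values lie within $2\gamma$ of $0$, and $g/\varphi(g)\ll T$. Summing over $a,a'$ completes the proof.
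\end{proof}

From now on we take $\gamma=\lambda/\rho$. By \eqref{4.1} and Lemma \ref{lem4.3},
\begin{equation}\label{4.4}
\P(\text{collision})\ll\lambda T\rho(n_0)k^{-w}\ll\lambda L^{-c}
\end{equation}
for some $c=c(k)>0$.

\begin{cor}\label{cor4.4}
For each fixed $\lambda>0$ we have $\P(t_k(n)>\lambda n/\rho)=e^{-\lambda}+o(1)$.
\end{cor}

\begin{proof}
Fix $r$, and use Lemma \ref{lem4.2} with $A=2rC_0+1$. Condition on an admissible value of $\theta_0$ with no collision; by \eqref{4.4}, this excludes a set of probability $o(1)$. Then $J$ is a disjoint union of $\rho(n_0)$ arcs of length $2\gamma$, and so $\mu=\lambda+o(1)$.

Let $s\leq r$. For an independent $s$-tuple, the probability that all $\xi(\bi_\nu)$ lie in $J$ is $|J|^s+O(\rho^rL^{-A})$. For a tuple of rank $s'<s$, it is at most $|J|^{s'}+O(\rho^rL^{-A})$, as we see by passing to an independent subtuple. There are at most $\rho^r$ tuples, so the error terms add up to $O(1/L)$. By Lemma \ref{lem4.1}, the number of independent tuples is $(1+o(1))|\I|^s$, and the other tuples of distinct vectors contribute $o(1)$, because $k^w|J|\ll1$. Hence
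$$
\E\Big(\binom Ns\ \Big|\ \theta_0\Big)=\frac{\lambda^s}{s!}+o(1)\qquad(s\leq r).
$$
The Bonferroni inequalities give
$$
\Big|\P(N=0)-\sum_{s<r}\frac{(-\lambda)^s}{s!}\Big|\leq\frac{\lambda^r}{r!}+o(1).
$$
As $r$ is arbitrary, $\P(N=0)=e^{-\lambda}+o(1)$. We apply Lemma \ref{lem4.3} at $\lambda$ and at $\lambda+\e$, noting that $k\leq\e n/\rho$ for large $x$. This shows that the probability in question lies between $e^{-\lambda-\e}+o(1)$ and $e^{-\lambda}+o(1)$ for every fixed $\e>0$.
\end{proof}

\section{Large values of $t_k(n)$}\label{S5}

To pass from the limit law to the mean we need an integrable bound for the tail. We keep the notation of Section \ref{S4}.

\begin{lem}\label{lem5.1}
There is $\delta=\delta(k)>0$ such that $\P(t_k(n)>\lambda n/\rho)\ll\lambda^{-1-\delta}$ uniformly for $\lambda\geq1$.
\end{lem}

\begin{proof}
Since $t_k(n)\leq n$, we may assume that $\lambda\leq\rho$. By Lemma \ref{lem4.3} it suffices to bound $\P(N=0)$. Use Lemma \ref{lem4.2} with $r=4$ and $A=8C_0$, and condition on an admissible $\theta_0$. Put $\psi=1_J-|J|$. Then $|\psi|\leq1$, $\int\psi=0$, $\int|\psi|\leq2|J|$, and $\psi$ is constant on each of $O(\rho)$ arcs which partition $\T$. We expand
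$$
\E\big((N-\mu)^4\mid\theta_0\big)=\sum_{\bi_1,\ldots,\bi_4\in\I}\E\Big(\prod_{\nu=1}^4\psi(\xi(\bi_\nu))\ \Big|\ \theta_0\Big).
$$
In each term, the error from applying Lemma \ref{lem4.2} is $O(\rho^4L^{-A})$, and these errors add up to $O(1)$.

If the distinct vectors among $\bi_1,\ldots,\bi_4$ are independent, the main term vanishes unless each of them occurs at least twice. Such terms contribute $O(\mu+\mu^2)$. If they are dependent, of rank $s\leq3$, we keep $s$ independent factors and bound the others by $1$. The main term is then at most $(2|J|)^s$. By Lemma \ref{lem4.1}, such terms contribute $O(L^{-c}(\mu+\mu^3))$, where we take $c>0$ small enough for \eqref{4.4} to hold as well. Markov's inequality now gives
\begin{equation}\label{5.1}
\P(N=0\mid\theta_0)\ll\mu^{-2}+L^{-c}\mu^{-1};
\end{equation}
for $\mu<1$ this is trivial.

Suppose that $\lambda\leq L^{c/3}$. If there is no collision, then $|J|\geq\gamma\rho(n_0)$ and $\mu\gg\lambda$. So \eqref{4.4} and \eqref{5.1} give
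$$
\P(N=0)\ll\lambda^{-2}+L^{-c}\lambda^{-1}+\lambda L^{-c}+Y^{-1/8}\ll\lambda^{-2}.
$$
Suppose now that $L^{c/3}<\lambda\leq\rho$. We always have $|J|\geq\gamma$, so $\mu\gg\lambda/\rho(n_0)$. By \eqref{4.1} and \eqref{5.1},
$$
\P(N=0)\ll L^{o(1)}(\lambda^{-2}+L^{-c}\lambda^{-1})+Y^{-1/8}\ll\lambda^{-1-\delta}
$$
with $\delta=\min(1/2,c/(2C_0))$.
\end{proof}

The trivial bound $t_k(n)\leq n$ is not enough for the irregular moduli, and we treat them separately.

\begin{lem}\label{lem5.2}
The sum of $t_k(n)$ over the irregular $n\leq x$ is $o(x^2L^{1/k-1})$.
\end{lem}

\begin{proof}
For $d\in\B$ and $(u,d)=1$, let $\sigma(d,u)$ be the least $j\geq1$ with $d\mid f_k(ju)$. We first show that
\begin{equation}\label{5.2}
\frac1{\varphi(d)}\sum_{\substack{u\ (\mathrm{mod}\ d)\\(u,d)=1}}\sigma(d,u)\ll\frac{Td}{\rho_k(d)}.
\end{equation}
In this proof we write $d=\ell_1\cdots\ell_w$. As $\sigma(d,u)\leq d$, we may assume that $w\geq2$. For a random unit $u$, the points $\theta_\nu=\overline{ud/\ell_\nu}/\ell_\nu$ are independent, and $\theta_\nu$ is uniform on the nonzero multiples of $1/\ell_\nu$. If $ju\equiv-i_\nu\pmod{\ell_\nu}$ for all $\nu$, then $j/d=-\sum_\nu i_\nu\theta_\nu$ in $\T$.

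Consider the $V=k^{w-1}\leq L^{O(1)}$ vectors $\bi\in\{0,\ldots,k-1\}^w$ with $i_1=1$. Any two of them are linearly independent. Fix a large $A$. A nontrivial integer combination of one or two of them, with coefficients at most $L^A$ in absolute value, has a nonzero coordinate of absolute value less than $Y$. The corresponding Fourier coefficient is therefore $O(1/Y)$. By \eqref{3.1}, for $1/V\leq\gamma<1$ the events $-\sum_\nu i_\nu\theta_\nu\in(0,\gamma]$ have probabilities $\gamma+O(L^{-A})$, and their pairwise intersections have probabilities $\gamma^2+O(L^{-A})$. The number of these events which occur thus has mean $\gamma V+o(1)$ and variance at most $\gamma V+o(1)$. By Chebyshev's inequality, $\P(\sigma(d,u)>\gamma d)\ll1/(\gamma V)$. Integrating over $\gamma$, we obtain \eqref{5.2}.

By Lemma \ref{lem2.1}, the integers violating (i)--(iii) contribute $O(x^2L^{-10})$ to our sum. Any other irregular integer is $dm$, with $d\in\B$ and $m$ as in \eqref{2.2}. Since $m\mid f_k(jm)$ for all $j$, we have $t_k(dm)\leq m\,\sigma(d,m)$. By \eqref{2.2} and \eqref{5.2}, these integers contribute
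$$
\ll\sum_{d\in\B}\frac xd\cdot\frac{xT^6}{dL}\cdot\frac{Td}{\rho_k(d)}=\frac{x^2T^7}L\sum_{d\in\B}\frac1{d\rho_k(d)}.
$$
The lemma now follows from \eqref{2.3} with $W=1/\rho_k$.
\end{proof}

\section{Completion of the proof of Theorem \ref{th1}}\label{S6}

By Corollary \ref{cor4.4}, Lemma \ref{lem5.1} and dominated convergence, we have, uniformly in the class,
$$
\E\,\frac{\rho\,t_k(n)}n=\int_0^\infty\P\big(t_k(n)>\lambda n/\rho\big)\,d\lambda=1+o(1).
$$
Let $\mathcal U$ be the union of all classes. The members of a class differ by factors $1+o(1)$, so
$$
\sum_{n\in\mathcal U}t_k(n)=(1+o(1))\sum_{n\in\mathcal U}\frac n{\rho_k(n)}.
$$
The set $\mathcal U$ contains every regular integer, and only $O(xT/L)$ of its elements exceed $x$. These elements contribute $O(x^2T/L)$ to either sum. By Lemma \ref{lem5.2}, and by \eqref{2.3} with $W=1/\rho_k$, we may therefore replace $\mathcal U$ by $[1,x]$ in both sums, with an error $o(x^2L^{1/k-1})$. Finally, \eqref{2.1} and partial summation give
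$$
\sum_{n\leq x}\frac n{\rho_k(n)}\sim C_kx^2L^{1/k-1}.
$$
This proves the asymptotic formula.

By \eqref{2.3} with $W=1$, the sets $\mathcal U$ and $[1,x]$ differ in $o(x)$ integers. Summing Corollary \ref{cor4.4} over the classes, we obtain the statement about the density. This completes the proof of Theorem \ref{th1}, and Corollary \ref{cor1} follows at once.

\section{Proofs of Theorem \ref{th2} and Corollary \ref{cor2}}\label{S7}

We return to a general $f$ and take $W=1_\Q$. By \eqref{2.1}, $|\Q\cap[1,x]|\asymp xL^{\kappa-1}$. Let $\mathcal P$ be a set of primes in $\Q\cap[1,x]$ with reciprocal sum $E$, and let $\omega_{\mathcal P}(n)$ count the prime divisors of $n$ in $\mathcal P$. The standard upper bound for sums of nonnegative multiplicative functions \cite[Theorem 01]{HT} gives
$$
\sum_{n\in\Q\cap[1,x]}y^{\omega_{\mathcal P}(n)}\ll xL^{\kappa-1}e^{(y-1)E}\qquad(0<y\leq2).
$$
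Taking $y$ close to $1$ on either side, we see that if $E\to\infty$, then $\omega_{\mathcal P}(n)=(1+o(1))E$ for almost all $n\in\Q\cap[1,x]$. Together with Lemma \ref{lem2.1} and Chebotarev's theorem, this shows that almost all $n\in\Q\cap[1,x]$ are \emph{typical} in the following sense:

\begin{itemize}
\item $n$ is regular and $\omega(n_0)\leq4\log T$;
\item $n$ has a prime divisor in $(Y,e^{T^4}]$;
\item for each $1\leq j\leq D$, it has $(\kappa_j+o(1))T$ prime divisors $\ell>Y$ with $\rho(\ell)=j$.
\end{itemize}

For such $n$ we have $\log\log n\sim T$ and $\log\rho(n)=(c_f+o(1))T$. Thus Corollary \ref{cor2} follows from Theorem \ref{th2}. Note also that $\kappa_D>0$.

We first bound the gaps in a randomly dilated set of roots. For a unit $u$ modulo $m$, let $\Delta_m(u)$ be the length of the largest gap in the set $\{ua/m:a\in R_m\}\subset\T$.

\begin{lem}\label{lem7.1}
Let $m\in\Q$ be square-free, with $\omega(m)\leq10T$ and with all prime divisors greater than $Y$. Suppose that at least $3\log T$ of these primes $\ell$ satisfy $\rho(\ell)\geq2$. Then there is $C_1=C_1(f)>0$ such that, for a uniformly random unit $u$ and uniformly in $m$,
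$$
\P\big(\Delta_m(u)>T^{C_1}/\rho(m)\big)=o(1).
$$
\end{lem}

\begin{proof}
Put $\e_j=T^{-(3/2)^j/2}$, and let $t\geq0$ be the least integer with $\e_t<1/\rho(m)$. Since $\rho(m)\leq L^{O(1)}$, we have $t\leq3\log T$ and $\e_t\geq L^{-O(1)}$. Write $m=m_0\ell_1\cdots\ell_t$ with $\rho(\ell_j)\geq2$, and put $\gamma=T/\rho(m_0)$. As $\rho(m)\leq K^t\rho(m_0)$, it suffices to show that $\Delta_m(u)\leq2\gamma$ with probability $1-o(1)$. We may assume that $\gamma<1/2$.

By the Chinese remainder theorem, our set contains a translate of
$$
S_t=S_0+\{0,\zeta_1\}+\cdots+\{0,\zeta_t\},\qquad S_0=\{u_0a/m_0:\ a\in R_{m_0}\}.
$$
Here $u_0$ is a uniform unit modulo $m_0$, each $\zeta_j$ is uniform on the nonzero multiples of $1/\ell_j$, and all these variables are independent. Define $S_j$ in the same way for $j<t$, and let $V_j$ be the complement of $S_j+[0,\gamma]$ in $\T$.

If $\zeta$ is uniform on the nonzero multiples of $1/\ell$, where $\ell>Y$, and $F:\T\to[0,1]$ has Lipschitz constant $\Lambda\geq1$, then comparison with a Riemann sum gives
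\begin{equation}\label{7.1}
\E F(y+\zeta)=\int_\T F+O(\Lambda/Y)\qquad(y\in\T).
\end{equation}
For distinct $a,a'\in R_{m_0}$, the point $u_0(a-a')/m_0$ is the sum of such a $\zeta$ and an independent variable. Hence the arcs $u_0a/m_0+[0,\gamma]$ and $u_0a'/m_0+[0,\gamma]$ overlap in expected measure $\gamma^2+O(1/Y)$. Let $Z(y)$ be the number of arcs of this form which contain $y$. Then $\int Z=T$ and
$$
\E\int_\T(Z-T)^2\leq T+O(\rho(m)^2/Y)\leq2T .
$$
It follows that $\E|V_0|\leq2/T$, and so $\P(|V_0|>\e_0)\leq2T^{-1/2}$.

Next, $V_j=V_{j-1}\cap(V_{j-1}+\zeta_j)$, and $V_{j-1}$ is a union of at most $\rho(m)$ arcs. Applying \eqref{7.1} to $F(y)=|V_{j-1}\cap(V_{j-1}+y)|$, we get
$$
\E\big(|V_j|\ \big|\ V_{j-1}\big)=|V_{j-1}|^2+O(\rho(m)/Y).
$$
Therefore the probability that $|V_{j-1}|\leq\e_{j-1}$ and $|V_j|>\e_j$ is at most $\e_{j-1}^{1/2}+O(Y^{-1/2})$. Summing over $j$, we find that $|V_t|\leq\e_t<\gamma$ with probability $1-O(T^{-1/4})$. In that case no gap of $S_t$ exceeds $2\gamma$.
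\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th2}]
For a typical $n$, let $p<q$ be its two least special prime divisors, and write $n=n_0mpq$. Then $m$ satisfies the assumptions of Lemma \ref{lem7.1}, and $\rho(n)\leq T^{O(1)}\rho(m)$. Consider the roots modulo $n$ which reduce to one fixed root modulo $n_0pq$. After division by $n$ they form a translate of $\{\overline{n_0pq}\,a/m:a\in R_m\}$. Hence
\begin{equation}\label{7.2}
G_f(n)\leq n\,\Delta_m(\overline{n_0pq}).
\end{equation}

We group the typical integers according to $n_0$, $m$ and the cells of $p$ and $q$. Fix a group, and let $P,Q$ be the right endpoints of the two cells. Let $\F$ be the set of all pairs of primes from these cells, and let $\F'$ consist of the pairs with $p,q\in\Q$. Put $\gamma=T^{C_1}/\rho(m)$. We claim that
\begin{equation}\label{7.3}
\#\{(p,q)\in\F':\ \Delta_m(\overline{n_0pq})>2\gamma\}\leq o(|\F'|)+O(PQY^{-1/3}),
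\end{equation}
uniformly in the group.

Consider points $\mathbf y=(y_{\ell,a})\in\T^s$, indexed by the primes $\ell\mid m$ and the roots $a\in R_\ell$. Here $s\leq10KT$. Let $\Delta(\mathbf y)$ be the largest gap in the set of all sums $\sum_{\ell\mid m}y_{\ell,a_\ell}$ with $a_\ell\in R_\ell$. This function has Lipschitz constant $2$ with respect to the sum of the coordinate distances. We have $\Delta_m(u)=\Delta(\mathbf y(u))$, where $y_{\ell,a}(u)=ua\,\overline{m/\ell}/\ell$. Put
$$
\Phi=\min\big(1,\max(0,\Delta/\gamma-1)\big).
$$
Then $\Phi=1$ when $\Delta\geq2\gamma$, and $\E_u\Phi(\mathbf y(u))=o(1)$ by Lemma \ref{lem7.1}.

Convolve $\Phi$ in each variable with the Fej\'er kernel of order $H=\lceil L\rho(m)\rceil$. The result $\Phi_H$ satisfies
$$
\|\Phi-\Phi_H\|_\infty\ll\frac{s\log H}{\gamma H}=o(1).
$$
It has at most $(2H+1)^s=e^{O(T^2)}$ nonzero Fourier coefficients, each of modulus at most $1$. Every character of $\T^s$, evaluated at $\mathbf y(u)$, has the form $e(bu/M)$ with $M\mid m$ and $(b,M)=1$. If $M=1$, it is identically $1$. Otherwise $M>Y$. Its mean over the units $u$ then has modulus $1/\varphi(M)\ll1/Y$, and its sum over $u=\overline{n_0pq}$, $(p,q)\in\F'$, is $O(PQY^{-1/2})$ by Lemma \ref{lem3.2} with $g=1$. Thus
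$$
\sum_{(p,q)\in\F'}\Phi_H\big(\mathbf y(\overline{n_0pq})\big)=|\F'|\,\E_u\Phi_H(\mathbf y(u))+O\big(e^{O(T^2)}PQY^{-1/2}\big).
$$
Since $Y=e^{T^3}$, this proves \eqref{7.3}.

The integers $n_0mpq$ with $(p,q)\in\F$ are at most $2x$. Each of them determines its group, because $p$ and $q$ are still its two least special prime divisors. Those with $(p,q)\in\F'$ belong to $\Q$, and $PQ\ll L^4|\F|$. Hence the sum of \eqref{7.3} over all groups is
$$
o(|\Q\cap[1,2x]|)+O(xL^4Y^{-1/3})=o(xL^{\kappa-1}).
$$
By \eqref{7.2}, almost all typical $n$ satisfy $G_f(n)\leq2nT^{C_1}/\rho(m)\leq nT^{O(1)}/\rho(n)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th2}]
We count the typical $n$ for which $m=t_f(n)$ is at most $n/(T^6\rho(n))$. Recall that $f(m)\neq0$. By a theorem of van der Corput \cite{vdC},
$$
\sum_{m\leq x}\tau(|f(m)|)^2\ll xL^B
$$
for some $B=B(f)$, where $\tau$ is the divisor function. So, if $C_2$ is large enough, the number of $n$ with $\omega(|f(m)|)>C_2T$ is at most
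$$
2^{-C_2T}\sum_{m\leq x}\tau(|f(m)|)^2\ll xL^{-2}.
$$

Write each of the remaining $n$ as $\ell d$, with a prime $\ell\in(Y,e^{T^4}]$. Then $d\in\Q$, $xe^{-2T^4}<d\leq x/Y$ and $\rho(d)\leq\rho(n)\leq L^{O(1)}$. Moreover, $d\mid f(m)$ and $m\leq x/(T^6\rho(d))$. Given $d$, the number of such $m$ is at most
$$
\rho(d)\Big(\frac x{T^6\rho(d)d}+1\Big)\leq\frac{2x}{T^6d}.
$$
Given $d$ and $m$, there are at most $C_2T$ choices of $\ell$, because $\ell\mid f(m)$. By \eqref{2.1}, the sum of $1/d$ over $d\in\Q$ in the above range is $O(T^4L^{\kappa-1})$. The number of these $n$ is therefore $O(xL^{\kappa-1}/T)$, which completes the proof.
\end{proof}

\end{document}
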